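\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\osc}{osc}

\title[The measure of noncompactness of Sobolev embeddings]{The exact measure of noncompactness of Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ball measure of noncompactness of the Sobolev embedding $V_0^mX(\Omega)\to Y(\Omega)$ for every order $m$, every open set of finite measure, and all rearrangement-invariant spaces $X$ and $Y\neq L^\infty$. The Lorentz--Zygmund quasinorms equivalent to norms are covered as well. The measure equals the essential norm, and both equal the limit of the best Sobolev constants on shrinking balls. Hence an embedding is maximally noncompact if and only if it has the shrinking property. The proof rests on a decomposition of Sobolev functions that replaces truncation and symmetrization at higher orders.

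We deduce that every optimal embedding with target other than $L^\infty$ is maximally noncompact in its optimal norm, and we obtain an exact one-dimensional formula for the first-order and polyharmonic gradients. A separate formula is proved for the target $L^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The ball measure of noncompactness $\beta(T)$ of an operator $T$ is the infimum of those $\varrho$ for which finitely many balls of radius $\varrho$ cover the image of the unit ball. Its value enters fixed point theorems and controls the essential spectrum (see \cite{BG,EE}). Between normed spaces one has $\beta(T)\le\|T\|_{\mathrm e}\le\|T\|$, where the essential norm $\|T\|_{\mathrm e}$ is the distance from $T$ to the compact linear operators. If $\beta(T)=\|T\|$, then $T$ is called \emph{maximally noncompact}.

We study these quantities for the Sobolev embedding
\begin{equation}\label{E:emb}
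I\colon V_0^mX(\Omega)\to Y(\Omega),
\end{equation}
where $\Omega\subseteq\rn$ has finite measure and $X,Y$ are rearrangement-invariant (r.i.) spaces. Kerman and Pick characterized its boundedness \cite{KP06} and its compactness \cite{KP08}. Their methods lose multiplicative constants, so they do not give the value of $\beta(I)$.

That value has been found for one family of spaces at a time. Hencl \cite{Hen} proved that
\begin{equation*}
V_0^{m,p}(\Omega)\to L^{\frac{np}{n-mp}}(\Omega),\qquad 1\le p<\tfrac nm,
\end{equation*}
is maximally noncompact. He proved the same for the Trudinger embedding
\begin{equation}\label{E:tru}
V_0^{1,n}(\Omega)\to\exp L^{\frac n{n-1}}(\Omega)
\end{equation}
when $|\Omega|$ is small. Bouchala \cite{Bou} treated Lorentz targets with a finite second index. Lang, Musil, Ol\v s\'ak and Pick \cite{LMOP} treated weak Lebesgue targets, and found that $L^\infty$ behaves differently. The starting point of the present work is the paper of Lang, Mihula and Pick \cite{LMP}, which establishes the maximal noncompactness of
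\begin{equation}\label{E:BW}
V_0^{1,n}(\Omega)\to L^{\infty,q,\frac1n-\frac1q-1}(\Omega),\qquad n\le q\le\infty.
\end{equation}

These results rely on the \emph{shrinking property}, which says that the norm of $I$ does not drop when $\Omega$ is replaced by an arbitrarily small ball. This property is known to imply maximal noncompactness when the target quasinorm is absolutely continuous and uniformly separating \cite{LMP}. Under additional hypotheses it also does so for Marcinkiewicz targets, by the work of Mal\'y, Mihula, Musil and Pick \cite{MMMP}. In all these cases a lower bound is shown to meet the trivial upper bound $\|I\|$. The shrinking property is usually obtained from an exact scaling invariance, which general r.i.\ spaces lack (cf.\ the discussion in \cite{LM}). Without it, these results do not identify $\beta(I)$.

We solve the problem for all r.i.\ spaces with $Y\ne L^\infty$. Let $\sigma(r)$ be the best constant in the Sobolev inequality \eqref{E:emb} for functions supported in a ball of radius $r$. Our main result, Theorem~\ref{T:main}, states that
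\begin{equation}\label{E:formula}
\beta(I)=\|I\|_{\mathrm e}=\lim_{r\to0^+}\sigma(r).
\end{equation}
The order $m$ is arbitrary, and no regularity of $\Omega$ is needed. Nothing is assumed about the r.i.\ norms, and quasinorms such as those in \eqref{E:BW} are allowed. Thus $\beta(I)$ does not depend on the shape of $\Omega$, and the shrinking property is both necessary and sufficient for maximal noncompactness.

It follows that the embedding into the optimal r.i.\ target, with its optimal norm, is maximally noncompact whenever that target is not $L^\infty$ (Theorem~\ref{T:opt}). For $m=1$, and for the polyharmonic gradient of any order, we evaluate \eqref{E:formula} in terms of a one-dimensional Hardy operator (Theorem~\ref{T:1d}). We compute $\beta(I)$ for \eqref{E:tru} on every $\Omega$, and find the exact range in which Hencl's theorem holds (Corollary~\ref{C:tru}). For $Y=L^\infty$, formula \eqref{E:formula} is false, and Theorem~\ref{T:infty} gives its replacement.

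Some parts of the picture have predecessors. For absolutely continuous norms, Yerzakova \cite{Yer} expressed the measure of noncompactness through norms of restrictions to small sets. Lang and Maz'ya \cite{LMaz} related essential norms of first-order embeddings into Lebesgue spaces to localization moduli. For Lebesgue norms, the role of the local Sobolev constant is familiar from the work of Aubin \cite{Aub} and Lions \cite{Lio}. Our lower bound develops an idea from \cite{MMMP}, namely to play many translates of one function against finitely many centres.

The main difficulty is the upper bound. A Sobolev function may concentrate at a dense set of points and on infinitely many scales, and an r.i.\ norm cannot in general be split into the contributions of these pieces. All of them have to be moved into one small ball while the norm of the $m$th gradient grows by a factor of at most $1+\eps$. For $m=1$ and a normed $X$, truncation and the P\'olya--Szeg\H o inequality do this. Neither is available for the full gradient of order $m\ge2$. We construct a substitute (Theorem~\ref{T:dec}) that works for all r.i.\ norms at once, including $L^1$.

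\section{Preliminaries}

Throughout, $n\ge2$, $m\in\N$, $n'=n/(n-1)$, and $\Omega\subseteq\rn$ is an open set of finite measure $b$. After a translation, $0\in\Omega$. We write $B_r=B(0,r)$ and $\omega_n=|B_1|$. Scalars are real, and functions on $\Omega$ are extended by zero.

We denote by $f^*$ the nonincreasing rearrangement of $|f|$, and we put $f^{**}(t)=\frac1t\int_0^tf^*$. The relation $g\prec f$ means $g^{**}\le f^{**}$. Recall that $f\mapsto f^{**}$ is subadditive, and that $Tf\prec Cf$ if a linear operator $T$ has norm at most $C$ on both $L^1$ and $L^\infty$.

An \emph{r.i.\ norm} is a rearrangement-invariant Banach function norm on $(0,b)$ in the sense of \cite{BS}, where the facts listed here can be found. By an \emph{r.i.\ quasinorm} we mean a positively homogeneous functional $\|\cdot\|_X$ that is equivalent to an r.i.\ norm, has the Fatou property, and satisfies $\|g\|_X\le\|f\|_X$ whenever $g^*\le f^*$. For a function $f$ on $\rn$ we set
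\[
\|f\|_X=\big\|f^*|_{(0,b)}\big\|_X.
\]
In particular, $\|1\|_X<\infty$. For an r.i.\ norm, this functional satisfies the triangle inequality and Minkowski's integral inequality, and it is monotone with respect to $\prec$. Moreover,
\begin{equation}\label{E:dil}
\|f^*(s\,\cdot)\|_X\le s^{-1}\|f\|_X,\qquad 0<s<1.
\end{equation}
For an r.i.\ quasinorm these facts hold up to a constant. The fundamental function $\varphi_X(a)=\|\chi_{(0,a)}\|_X$ tends to $0$ as $a\to0^+$ if and only if $X\neq L^\infty$ as sets.

The space $V_0^mX(\Omega)$ consists of those $u\in W^{m,1}(\rn)$ that vanish a.e.\ outside $\Omega$ and satisfy $\|\nabla^mu\|_X<\infty$. Here $\nabla^mu$ is the vector of all derivatives of order $m$. All derivatives of $u$ up to order $m$ vanish a.e.\ outside $\Omega$. We equip the space with the (quasi)norm $\|D^mu\|_X$, allowing either of two choices:
\begin{itemize}
\item $D^m=\nabla^m$, with no restriction on $X$;
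\item $D^m$ is the \emph{polyharmonic gradient}, that is, $\Delta^{m/2}$ for even $m$ and $\nabla\Delta^{(m-1)/2}$ for odd $m$. If $m\ge2$, we then assume that both Boyd indices of $X$ lie in $(0,1)$.
\end{itemize}
The closed unit ball of $V_0^mX(\Omega)$ is denoted by $\BB$. If $u\in W^{m,1}(\rn)$ vanishes outside a set of measure at most $b$, then
\begin{equation}\label{E:basic}
\|u\|_{L^{n'}}+\sum_{i=0}^m\|\nabla^iu\|_{L^1}\le C\|\nabla^mu\|_X\le C'\|D^mu\|_X.
\end{equation}
The first inequality follows by iterating the Gagliardo--Nirenberg inequality. The second is trivial for $\nabla^m$, and for the polyharmonic gradient it follows from the Calder\'on--Zygmund and Boyd theorems.

Suppose that \eqref{E:emb} is bounded. For $r$ so small that $B_r\subseteq\Omega$, we define
\[
\sigma(r)=\sup\big\{\|u\|_Y: u\in V_0^mX(B_r),\ \|D^mu\|_X\le1\big\},\qquad \sigma=\lim_{r\to0^+}\sigma(r).
\]
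The function $\sigma(\cdot)$ is nondecreasing and bounded by $\|I\|$. The shrinking property means that $\sigma=\|I\|$.

All cubes have sides parallel to the axes. We denote by $\EE_j$ the operator of averaging over the dyadic cubes of side $2^{-j}$, and we set
\[
[h]_j=\sup_Q\frac1{|Q|}\int_Q|h|,
\]
where $Q$ runs over all cubes of side $2^{-j}$. Then $[h]_j\le2^n\|\EE_j|h|\|_{L^\infty}$ and $[k*h]_j\le\|k\|_{L^1}[h]_j$.

\section{General theorem on decomposition of Sobolev functions}

In this section, $C$ depends only on $n$ and $m$. We first show how to cut a function near well separated points. The error is made small by averaging over many nested cutoffs, as in De Giorgi's slicing method.

\begin{lemma}\label{L:cut}
Let $N\in\N$ and $r>0$. Let $Z\subseteq\rn$ be a finite set such that the balls $B(z,2^Nr)$, $z\in Z$, are pairwise disjoint. Let $u\in W^{m,1}(\rn)$, and let $h$ equal $|\nabla^mu|$ on $\bigcup_{z\in Z}\big(B(z,2^Nr)\setminus B(z,r)\big)$ and $0$ elsewhere. Then there are $w\in W^{m,1}(\rn)$ and $\theta\colon\rn\to[0,1]$, both vanishing outside $\bigcup_z B(z,2^Nr)$, such that $\theta=1$ on $\bigcup_z B(z,r)$ and $e=\nabla^mw-\theta\nabla^mu$ satisfies
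\[
e\prec\frac CNh,\qquad [e]_j\le\frac CN[h]_j\quad\text{whenever }2^{-j}\le r.
\]
\end{lemma}

\begin{proof}
Consider the pairwise disjoint annuli $A=\{x: r_A/2<|x-z|<r_A\}$, where $z\in Z$ and $r_A\in\{2r,4r,\dots,2^Nr\}$. Fix $\phi\in C_c^\infty(B_1)$ with $\chi_{B_{1/2}}\le\phi\le1$, and put $\phi_A(x)=\phi((x-z)/r_A)$. Let $P_A$ be the polynomial of degree less than $m$ such that all derivatives of $u-P_A$ of order less than $m$ have mean zero on $A$.

Since $n\ge2$, the annulus is a connected Lipschitz domain. Hence every $g\in W^{1,1}(A)$ with mean zero satisfies $|g(x)|\le C\int_A|x-y|^{1-n}|\nabla g(y)|\dd y$ a.e.\ (see \cite[Section~1.1]{Maz}). Also,
\[
\int_A|x-y|^{1-n}|y-x'|^{1-n}\dd y\le Cr_A|x-x'|^{1-n},
\]
because one of the two distances is at least $|x-x'|/2$. By iteration,
\begin{equation}\label{E:pot}
r_A^{i-m}|\nabla^i(u-P_A)|\le C\,k_A*(h\chi_A)\quad\text{a.e.\ in $A$},\qquad 0\le i<m,
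\end{equation}
where $k_A(x)=r_A^{-1}|x|^{1-n}\chi_{B_{2r_A}}(x)$. Note that $\|k_A\|_{L^1}\le C$.

Set
\[
w=\frac1N\sum_A\phi_A(u-P_A),\qquad\theta=\frac1N\sum_A\phi_A.
\]
We have $\nabla^mP_A=0$, and the derivatives of $\phi_A$ vanish outside $A$. The Leibniz rule and \eqref{E:pot} therefore give
\[
|e|\le\frac CN\,Th,\qquad Th=\sum_A\chi_A\cdot\big(k_A*(h\chi_A)\big).
\]
As the annuli are disjoint, $T$ has norm at most $C$ on $L^1$ and on $L^\infty$. This proves the first estimate. A cube of side at most $r$ meets at most $C$ of the balls $B(z,2^Nr)$, and at most $C$ annuli in each of them. Together with $[k_A*h]_j\le C[h]_j$, this proves the second.
\end{proof}

The next theorem splits a function into two parts. The first lives on very small balls, and its $m$th gradient is almost dominated by the original one. At each scale $2^{-j}$ in a given range, the $m$th gradient of the second is as spread out as if it occupied $j^{2n}$ cubes.

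\begin{theorem}\label{T:dec}
For every $\eps\in(0,1)$ there is an integer $j_0\ge1/\eps$ with the following property. Let $u\in W^{m,1}(\rn)$, $f=|\nabla^mu|$, and let $J\ge j_0$ be an integer. Then $u=w+v$ with $w,v\in W^{m,1}(\rn)$ such that:
\begin{enumerate}[\rm(a)]
\item $w$ vanishes outside a union $U$ of finitely many closed balls whose radii add up to less than $\eps$;
\item $\nabla^mw=\theta\nabla^mu+e$, where $0\le\theta\le\chi_U$ and $e\prec\eps f$;
\item $\nabla^mv\prec2f$, and $[\nabla^mv]_j\le2^{n+1}f^{**}(j^{2n}2^{-jn})$ for $j_0\le j\le J$.
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed from fine scales to coarse ones. At each stage we mark the cubes that carry the most mass, cut out the isolated marks, and merge the others. The removal of isolated clusters scale by scale is borrowed from G\'acs's work on cellular automata \cite{Gac}.

Let $l_0\ge2$ be a large integer, depending only on $n$, $m$ and $\eps$. Set $j_0=(2l_0)^3$ and
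\[
\rho_l=\sqrt n\,2^{-l^3},\qquad N_l=l^3-(l-1)^3-2\qquad(l\ge l_0).
\]
Then $N_l\ge l^2$ and $2^{N_l}\rho_l=\rho_{l-1}/4$. For $l=J,J-1,\dots,l_0$ we construct a function $v_l\in W^{m,1}(\rn)$ and a finite set $S_l\subseteq\rn$. We write
\[
f_l=|\nabla^mv_l|,\qquad U_l=\bigcup_{z\in S_l}B(z,\rho_l),\qquad h_l=f_l\chi_{\rn\setminus U_l}.
\]

\emph{Marking.} Once $v_l$ is known, define a set $\Gamma_l$ as follows. If $l<2l_0$, let $\Gamma_l=\emptyset$. Otherwise, for each $j$ with $l^3\le j<(l+1)^3$, choose $j^{2n}$ dyadic cubes of side $2^{-j}$ on which the integral of $f_l$ is largest. Let $\Gamma_l$ be the set of their centres. Thus $\#\Gamma_l\le(l+1)^{6n+3}$.

We shall always have $\Gamma_l\subseteq S_l$, so $h_l$ vanishes on the chosen cubes. On any other dyadic cube of side $2^{-j}$, the mean of $f_l$ is at most its mean over the union of the $j^{2n}$ chosen ones. Hence
\begin{equation}\label{E:mark}
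[h_l]_j\le2^nf_l^{**}(j^{2n}2^{-jn})\quad\text{if $l\ge2l_0$ and $l^3\le j<(l+1)^3$}.
\end{equation}

\emph{Cutting and merging.} Start with $v_J=u$ and $S_J=\Gamma_J$. Suppose that $l>l_0$ and that $v_l$ and $S_l$ are given. Join two distinct points of $S_l$ by an edge if their distance is at most $\rho_{l-1}/2$. Let $Z_l$ be the set of isolated vertices of this graph.

The balls $B(z,\rho_{l-1}/4)$, $z\in Z_l$, are disjoint, and each of them meets $U_l$ only in $B(z,\rho_l)$. Apply Lemma~\ref{L:cut} to $v_l$ with $Z=Z_l$, $r=\rho_l$ and $N=N_l$. The function $h$ of the lemma is at most $h_l$. We obtain $w_l$, $\theta_l$ and $e_l$, and we set $v_{l-1}=v_l-w_l$. Then
\begin{equation}\label{E:step}
\nabla^mv_{l-1}=(1-\theta_l)\nabla^mv_l-e_l,\qquad e_l\prec\frac C{l^2}f_l,\qquad[e_l]_j\le\frac C{l^2}[h_l]_j\quad(j\ge l^3).
\end{equation}

The graph on $S_l\setminus Z_l$ has no isolated vertices. So a maximal independent set and its complement are both dominating, meaning that every vertex lies in the set or has a neighbour in it. Let $R_l$ be the smaller of the two, and put $S_{l-1}=R_l\cup\Gamma_{l-1}$. For $z\in S_l\setminus Z_l$ we have $B(z,\rho_l)\subseteq U_{l-1}$. Hence $\theta_l=1$ on $U_l\setminus U_{l-1}$, and
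\begin{equation}\label{E:h}
h_{l-1}\le h_l+|e_l|,\qquad\#S_{l-1}\le\tfrac12\#S_l+\#\Gamma_{l-1}.
\end{equation}

\emph{Conclusion.} The second inequality in \eqref{E:h} gives
\[
\#S_l\le\sum_{i\ge\max\{l,2l_0\}}2^{l-i}(i+1)^{6n+3}.
\]
Thus $\#S_l\le Cl^{6n+3}$ for all $l$, and $\#S_{l_0}\le C2^{-l_0}l_0^{6n+3}$. For large $l_0$ this forces $S_{l_0}=\emptyset$, so that $h_{l_0}=f_{l_0}$.

Put $v=v_{l_0}$ and $w=\sum_lw_l$. Let $U$ be the union of the closures of the balls $B(z,\rho_{l-1}/4)$ with $z\in Z_l$ and $l_0<l\le J$. Their radii add up to at most $C\sum_{l>l_0}l^{6n+3}\rho_{l-1}$, so (a) holds for large $l_0$.

We may also assume that $\prod_{l>l_0}(1+Cl^{-2})\le2$ and $2C\sum_{l>l_0}l^{-2}\le\eps$, with $C$ from \eqref{E:step}. Then $f_l\prec2f$ for every $l$. Iterating \eqref{E:step} gives (b), with $\theta=1-\prod_l(1-\theta_l)$ and $|e|\le\sum_l|e_l|$.

Finally, let $j_0\le j\le J$, and choose $l$ with $l^3\le j<(l+1)^3$. Then $2l_0\le l\le J$. By \eqref{E:step} and \eqref{E:h}, we have $[h_{i-1}]_j\le(1+Ci^{-2})[h_i]_j$ for $l_0<i\le l$. Hence $[\nabla^mv]_j=[h_{l_0}]_j\le2[h_l]_j$. Moreover, the two products of factors $1+Ci^{-2}$ that bound $[h_{l_0}]_j/[h_l]_j$ and $f_l^{**}/f^{**}$ run over the disjoint ranges $l_0<i\le l$ and $l<i\le J$, so together they contribute at most $2$. Now (c) follows from \eqref{E:mark}.
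\end{proof}

\section{Measure of noncompactness of Sobolev embeddings}

The value of $\beta(I)$ changes under equivalent renormings, so quasinorms call for some care. We say that an r.i.\ quasinorm $\|\cdot\|$ is \emph{admissible} if for every $\eps\in(0,1)$ there are $C_\eps,\delta>0$ such that the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\|f+g\|\le(1+\eps)\|f\|+C_\eps\|g\|$ for all measurable $f,g$ on $\rn$.
\item[(A2)] If $f$ has bounded support, $B$ is a ball and $|G|\le\delta|B|$, then
\[
\sup_{y\in B}\|f(\cdot-y)\chi_{\rn\setminus G}\|\ge(1-\eps)\|f\|.
\]
\end{enumerate}
Every r.i.\ norm is admissible, and so is every Lorentz--Zygmund quasinorm that is equivalent to an r.i.\ norm (Proposition~\ref{P:adm}). From now on, $X$ and $Y$ denote spaces with admissible quasinorms, and \eqref{E:emb} is assumed to be bounded. Constants $C$ may depend on $n$, $m$, $\Omega$, $X$ and $Y$.

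We first translate Theorem~\ref{T:dec} into the language of $X$ and $Y$.

\begin{proposition}\label{P:key}
For every $M>0$ and every small $\eps>0$ there are $j_0\in\N$ and $k>0$ with the following property. Each $u\in W^{m,1}(\rn)$ with $\|\nabla^mu\|_X+\|u\|_{L^{n'}}\le M$ is the a.e.\ limit of a sequence $w_J+p_J+q_J$, where:
\begin{enumerate}[\rm(i)]
\item the positive and negative parts of $w_J$ are equimeasurable with those of a function $\tilde w_J\in V_0^mX(B_\eps)$ satisfying
\[
\|D^m\tilde w_J\|_X\le\sup_{|E|\le\eps}\|\chi_ED^mu\|_X+\eps;
\]
\item $|p_J|\le k$, and $p_J$ is a polynomial of degree less than $m$ on each dyadic cube of side $2^{-j_0}$;
\item $\|q_J\|_Y\le\eps$.
\end{enumerate}
Moreover, $k$ can be chosen so that all such $u$ satisfy
\begin{equation}\label{E:key}
\|(|u|-k)_+\|_Y\le\sigma\sup_{|E|\le\eps}\|\chi_ED^mu\|_X+\eps.
\end{equation}
\end{proposition}

\begin{proof}
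Fix a cube $Q_0\subseteq\Omega$, and let $d>0$ be at most its side. We claim that
\begin{equation}\label{E:scale}
g\prec f\ \text{ and }\ \|g\|_{L^\infty}\le f^{**}(d^n)\quad\Longrightarrow\quad d^m\|g\|_Y\le C\|f\|_X.
\end{equation}
Put $\tau=d^n$. Choose nonoverlapping cubes $Q_1,\dots,Q_L\subseteq Q_0$ of side $d$ with $L\tau\ge2^{-n}|Q_0|$. Take $\phi_i\in C_c^\infty(Q_i)$ such that $|\nabla^m\phi_i|\le Cd^{-m}$ and $\phi_i=1$ on a set of measure $\tau/2$. Let
\[
\Psi=d^m\sum_{i=1}^La_i\phi_i,\qquad a_1=\|g\|_{L^\infty},\quad a_i=g^*((i-1)\tau)\quad(i\ge2).
\]
Then $(\nabla^m\Psi)^*(t)\le C\big(a_1\chi_{(0,\tau)}(t)+g^*(t/2)\big)$, and $a_1\chi_{(0,\tau)}\prec f$. Hence
\[
\|\Psi\|_Y\le C\|\nabla^m\Psi\|_X\le C\|f\|_X.
\]
On the other hand, $\Psi^*(t)\ge d^mg^*(2t)$ for $t<L\tau/2$. With $c=2^{-n-1}|Q_0|/b$, this gives $d^mg^*(t)\le\Psi^*(ct)$ for $t<b$. Now \eqref{E:scale} follows from \eqref{E:dil}.

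Apply Theorem~\ref{T:dec} with a small parameter $\eps_1$, depending on $\eps$ and $M$, in place of $\eps$. For each $J\ge j_0$ we obtain $u=w+v$, and we put $w_J=w$.

The components of $U$ are finitely many disjoint compact sets whose diameters add up to less than $2\eps_1$. They can therefore be translated to disjoint positions inside $B_{2\eps_1}$. The restriction of $w$ to each component belongs to $W^{m,1}(\rn)$. Translating these restrictions and adding them, we obtain $\tilde w_J$, and $|D^m\tilde w_J|$ is equimeasurable with $|D^mw|$. By (b),
\[
|D^mw|\le\chi_U|D^mu|+C|e|,\qquad\|e\|_X\le C\eps_1M.
\]
Since $\|\chi_UD^mu\|_X\le CM$, condition (A1) gives (i) if $\eps_1$ is small enough.

For a cube $Q$, let $\Pi_Q$ be the orthogonal projection of $L^2(Q)$ onto the polynomials of degree less than $m$. It extends to $L^1(Q)$, with $|\Pi_Qg|\le C|Q|^{-1}\int_Q|g|$ on $Q$. Let $\Pi_jv$ equal $\Pi_Qv$ on each dyadic cube $Q$ of side $2^{-j}$. On such a cube, Poincar\'e's inequality gives
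\[
\int_Q|v-\Pi_Qv|\le C2^{-jm}\int_Q|\nabla^mv|.
\]
For a dyadic child $Q'$ of $Q$ we have $\Pi_{Q'}v-\Pi_Qv=\Pi_{Q'}(v-\Pi_Qv)$. It follows that
\begin{equation}\label{E:tel}
|\Pi_{j+1}v-\Pi_jv|\le C2^{-jm}\EE_j|\nabla^mv|,\qquad\|v-\Pi_Jv\|_{L^1}\le C2^{-Jm}\|\nabla^mu\|_{L^1}.
\end{equation}
Put $p_J=\Pi_{j_0}v$ and $q_J=\Pi_Jv-\Pi_{j_0}v$. The second bound in \eqref{E:tel} is summable in $J$, so $w_J+p_J+q_J\to u$ a.e. By \eqref{E:basic} applied to $w$,
\[
|p_J|\le C2^{nj_0}\big(\|u\|_{L^{n'}}+\|w\|_{L^{n'}}\big)\le C2^{nj_0}M,
\]
which is (ii). By (c), we may use \eqref{E:scale} with $g=\EE_j|\nabla^mv|$, $f=2^{n+1}|\nabla^mu|$ and $d=j^22^{-j}$. We obtain
\[
\|q_J\|_Y\le C\sum_{j=j_0}^{J-1}2^{-jm}\big\|\EE_j|\nabla^mv|\big\|_Y\le CM\sum_{j\ge j_0}j^{-2m}\le CM\eps_1,
\]
which gives (iii).

To prove \eqref{E:key}, use (i)--(iii) with some $\eps_2\le\eps$ in place of $\eps$. We have $(|u|-k)_+\le\liminf_J(|w_J|+|q_J|)$. The Fatou property and (A1) yield, for any $\eps_3\in(0,1)$,
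\[
\|(|u|-k)_+\|_Y\le(1+\eps_3)\,\sigma(\eps_2)\Big(\sup_{|E|\le\eps}\|\chi_ED^mu\|_X+\eps_2\Big)+C_{\eps_3}\eps_2.
\]
It remains to choose first $\eps_3$ and then $\eps_2$ small.
\end{proof}

Two further quantities appear in the main theorem. The first measures concentration:
\[
\eta=\lim_{a\to0^+}\eta(a),\qquad\eta(a)=\sup\{\|u\chi_E\|_Y:u\in\BB,\ |E|\le a\}.
\]
The second is the analogue of Aubin's first best constant. It is the infimum $\mathcal A$ of those $A$ for which there is $A'$ such that
\[
\|u\|_Y\le A\|D^mu\|_X+A'\|u\|_{L^1}\quad\text{for all }u\in V_0^mX(\Omega).
\]

\begin{theorem}\label{T:main}
Let $n\ge2$ and $m\in\N$, and let $\Omega\subseteq\rn$ be a nonempty open set of finite measure. Let $X$ and $Y$ be equipped with r.i.\ norms or, more generally, with admissible r.i.\ quasinorms. Assume that $Y\neq L^\infty$ and that $I\colon V_0^mX(\Omega)\to Y(\Omega)$ is bounded. Then
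\[
\beta(I)=\|I\|_{\mathrm e}=\sigma=\eta=\mathcal A.
\]
In particular, $I$ is maximally noncompact if and only if it has the shrinking property.
\end{theorem}

\begin{proof}
\emph{Step 1: $\sigma\le\beta(I)$.} Suppose that $\BB$ is covered by balls in $Y$ of radius $\varrho$ with centres $g_1,\dots,g_L$. Fix $R$ with $B_{2R}\subseteq\Omega$. Let $\eps\in(0,1)$, and take $\delta$ from (A2) for $Y$. Choose $k$ so large that $G=\{\max_i|g_i|>k\}$ has measure at most $\delta|B_R|$.

Let $r<R$, and let $u\in\BB$ vanish outside $B_r$. For each $y\in B_R$, the translate $u_y=u(\cdot-y)$ belongs to $\BB$, so $\|u_y-g_i\|_Y\le\varrho$ for some $i$. Since
\[
|u_y|\chi_{\rn\setminus G}\le|u_y-g_i|+k\chi_{B(y,r)},
\]
conditions (A1) and (A2) give
\[
(1-\eps)\|u\|_Y\le(1+\eps)\varrho+C_\eps k\varphi_Y(|B_r|).
\]
Take the supremum over $u$, let $r\to0$, and then let $\eps\to0$. We get $\sigma\le\varrho$.

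\emph{Step 2: $\beta(I)\le\|I\|_{\mathrm e}$.} If $K$ is compact, then $K(\BB)$ has a finite $\delta$-net for each $\delta>0$. By (A1), $\beta(I)\le(1+\eps)\|I-K\|+C_\eps\delta$. Let $\delta\to0$ and then $\eps\to0$.

\emph{Step 3: $\eta\le\sigma$.} By \eqref{E:basic}, estimate \eqref{E:key} holds on $\BB$ with a single $k$. Since $|u|\chi_E\le(|u|-k)_++k\chi_E$, we have
\[
\eta(a)\le(1+\eps)(\sigma+\eps)+C_\eps k\varphi_Y(a).
\]
Let $a\to0$ and then $\eps\to0$.

\emph{Step 4: $\|I\|_{\mathrm e}\le\eta$.} We first bound the maximal function $\mathcal Mu=\sup_{j\ge0}\EE_j|u|$. By \eqref{E:key} and homogeneity,
\[
\|g\|_Y\le C\big(\|\nabla^mg\|_X+\|g\|_{L^{n'}}\big)\quad\text{for all }g\in W^{m,1}(\rn).
\]
Take $g(x)=u(s^{1/n}x)$ with $u\in\BB$ and $0<s<1$. By \eqref{E:dil}, we get $\|u^*(s\,\cdot)\|_Y\le Cs^{1/n-1}$. Now $u^{**}=\int_0^1u^*(s\,\cdot)\dd s$ and $(\mathcal Mu)^*\le Cu^{**}$. Hence
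\begin{equation}\label{E:max}
\|\mathcal Mu\|_Y\le C\quad\text{for all }u\in\BB.
\end{equation}

The operators $K_ju=\chi_{\Omega\cap[-j,j]^n}\EE_ju$ have finite rank. For $u\in\BB$ they satisfy $|K_ju|\le\Lambda_j:=C2^{jn}$. By Poincar\'e's and H\"older's inequalities and \eqref{E:basic},
\begin{equation}\label{E:L1}
\sup_{u\in\BB}\|u-K_ju\|_{L^1}\le C2^{-j}+C\big|\Omega\setminus[-j,j]^n\big|^{1/n}\to0\quad\text{as }j\to\infty.
\end{equation}
We average these operators along a sparse sequence; convex combinations are used for a similar purpose in \cite{ABJS}. Fix $a,\eps>0$ and $N\in\N$. Using \eqref{E:L1} and $\varphi_Y(0^+)=0$, choose $j_1<\dots<j_N$ successively so that, for every $u\in\BB$, the sets $G_i=\{|u-K_{j_i}u|>\eps\}$ satisfy
\[
|G_i|\le2^{-i}a\quad(i\ge1),\qquad\Lambda_{j_{i-1}}\|\chi_{G_i}\|_Y\le2^{-i}\eps\quad(i\ge2).
\]
Put $K=\frac1N\sum_iK_{j_i}$ and $G=\bigcup_iG_i$. Outside $G$ we have $|u-Ku|\le\eps$. At a point of $G$, let $i$ be the largest index for which the point lies in $G_i$. There, $|u-K_{j_l}u|$ is at most $|u|+\Lambda_{j_{i-1}}$ for $l<i$, at most $|u|+\mathcal Mu$ for $l=i$, and at most $\eps$ for $l>i$. Therefore
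\[
|u-Ku|\le|u|\chi_G+\Big(\eps+\frac{\mathcal Mu}N+\sum_{i=2}^N\Lambda_{j_{i-1}}\chi_{G_i}\Big).
\]
By \eqref{E:max}, the bracket has quasinorm at most $C(\eps+1/N)$. This is arbitrarily small, and $|G|\le a$, so (A1) gives $\|I\|_{\mathrm e}\le\eta(a)$. Let $a\to0$.

\emph{Step 5: $\sigma\le\mathcal A\le\eta$.} If $u\in\BB$ vanishes outside $B_r$, then $\|u\|_{L^1}\le Cr$ by \eqref{E:basic} and H\"older's inequality. This gives $\sigma\le\mathcal A$. For any $u\in V_0^mX(\Omega)$, the set $E=\{|u|>\|u\|_{L^1}/a\}$ has measure at most $a$, and $|u|\le|u|\chi_E+\|u\|_{L^1}/a$. Hence $\mathcal A\le(1+\eps)\eta(a)$ by (A1), and so $\mathcal A\le\eta$.
\end{proof}

\begin{remarks}\
\begin{enumerate}[1.]
\item The operators in Step~4 have finite rank. Hence the approximation numbers of $I$, like its entropy numbers, converge to $\sigma$.
\item The identity in Theorem~\ref{T:dec}(b) holds for each derivative separately. So the same proof applies to the Sobolev (quasi)norm $\sum_{|\alpha|=m}\|\partial^\alpha u\|_X$ used in \cite{LMOP}.
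\item The scaling argument in \cite[Section~4]{LMP} shows that \eqref{E:BW} has the shrinking property. Theorem~\ref{T:main} then gives its maximal noncompactness for $q<\infty$ and $q=\infty$ at once.
\end{enumerate}
\end{remarks}

It remains to check that the customary (quasi)norms are admissible.

\begin{proposition}\label{P:adm}
Every r.i.\ norm is admissible. So is every r.i.\ quasinorm of the form $\|f\|=\|\psi f^*\|_{L^q(0,b)}$, $1\le q\le\infty$, provided that $\psi$ is positive and continuous, and that
\[
\Theta(\lambda)=\lambda^{-1/q}\sup_{0<t<b}\frac{\psi(t)}{\psi(\lambda t)}
\]
is finite for $\lambda\in(0,1)$ and tends to $1$ as $\lambda\to1^-$. The Lorentz--Zygmund weights $\psi(t)=t^{1/p-1/q}\log(2b/t)^\alpha$ satisfy these conditions.
\end{proposition}

\begin{proof}
The function in (A2) is a translate of $f_y=f\cdot\chi_{\rn\setminus G}(\cdot+y)$. The mean of $|f_y|$ over $y\in B$ is at least $(1-\delta)|f|$ at every point. For a norm, (A2) thus follows from Minkowski's inequality, and (A1) is trivial.

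In the weighted case we have $\|\psi f^*(\lambda\,\cdot)\|_{L^q}\le\Theta(\lambda)\|f\|$. As in \cite[Section~3]{LMP}, the inequality $(f+g)^*(t)\le f^*(\lambda t)+g^*((1-\lambda)t)$ gives
\[
\|f+g\|\le\Theta(\lambda)\|f\|+\Theta(1-\lambda)\|g\|,
\]
which implies (A1).

For (A2), fix $t\in(0,b)$ and a set $F$ of measure $t$ on which $|f|\ge f^*(t)$. The mean of $|F\cap(G-y)|$ over $y\in B$ is at most $\delta t$. Assume that $\delta'=\delta/(1-\lambda)<1$. By Chebyshev's inequality, $f_y^*(\lambda t)\ge f^*(t)$ for all $y\in B$ outside a set of measure at most $\delta'|B|$. Consequently,
\[
\Theta(\lambda)\sup_{y\in B}\|f_y\|\ge(1-\delta')^{1/q}\|f\|.
\]
This is immediate for $q=\infty$, and it follows from Fubini's theorem for $q<\infty$. Choose $\lambda$ close to $1$ and then $\delta$ small.

The last assertion holds because $\log(2b/t)/\log(2b/(\lambda t))$ lies between $\log2/\log(2/\lambda)$ and $1$.
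\end{proof}

\section{Optimal and limiting Sobolev embeddings}

The optimal target for $V_0^mX(\Omega)$ is the smallest r.i.\ space into which it embeds. To speak of maximal noncompactness we must fix a norm on this space. We take the one that gives the strongest Sobolev inequality.

\begin{theorem}\label{T:opt}
For every admissible $X$ there is a largest r.i.\ norm $\|\cdot\|_{Y_X}$ such that $\|u\|_{Y_X}\le\|D^mu\|_X$ for all $u\in V_0^mX(\Omega)$. If $Y_X\neq L^\infty$, then the embedding $V_0^mX(\Omega)\to Y_X(\Omega)$ is maximally noncompact.
\end{theorem}

\begin{proof}
Put $\|g\|_Z=\sup_{u\in\BB}\int_0^bg^*u^*$. This is a supremum of Lorentz norms with nonincreasing weights, and $\|1\|_Z<\infty$ by \eqref{E:basic}. Hence it is an r.i.\ norm. Let $Y_X=Z'$ be the associate space. Then $\|u\|_{Y_X}\le1$ on $\BB$. If an r.i.\ norm satisfies $\|u\|_Y\le1$ on $\BB$, then $\|\cdot\|_Z\le\|\cdot\|_{Y'}$, and so $\|\cdot\|_Y\le\|\cdot\|_{Y_X}$.

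For the target $Y_X$ and $0<a<b$, H\"older's inequality gives
\[
\varphi_Z(a)=\sup_{u\in\BB}\int_0^au^*\le\varphi_Z(a)\,\eta(a).
\]
Thus $\eta\ge1\ge\|I\|$, and Theorem~\ref{T:main} yields $\beta(I)=\|I\|=1$.
\end{proof}

Next we reduce the computation of $\beta(I)$ to one dimension, with no loss in the constant. Put $\kappa=n\omega_n^{1/n}$. For $f\ge0$ on $(0,b)$, define
\[
T_1f(t)=\frac1\kappa\int_t^bs^{\frac1n-1}f(s)\dd s,\qquad T_2f(t)=\frac1{\kappa^2}\int_t^bs^{\frac2n-2}\int_0^sf(y)\dd y\dd s,
\]
and $T_{m+2}=T_2T_m$.

\begin{theorem}\label{T:1d}
In the setting of Theorem~\ref{T:main}, let $\|\cdot\|_X$ be an r.i.\ norm, and let $D^m$ be the polyharmonic gradient. (Thus $X$ is arbitrary if $m=1$, and has Boyd indices in $(0,1)$ if $m\ge2$.) Then
\[
\beta(I)=\lim_{a\to0^+}\sup\big\{\|\chi_{(0,a)}T_mf\|_Y:f\ge0,\ \|f\|_X\le1\big\}.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\ell$. We use two classical inequalities. By the P\'olya--Szeg\H o principle \cite[Lemma~4.1]{CP}, each $g\in V_0^1X(\Omega)$ satisfies $g^*=T_1f$, where $f(s)=-\kappa s^{1-1/n}(g^*)'(s)$ and $\|f\|_X\le\|\nabla g\|_X$. By Talenti's inequality \cite{Tal},
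\[
g^*(t)-g^*(b)\le T_2\big((\Delta g)^*\big)(t),\qquad0<t<b,
\]
for $g\in C_c^\infty(\rn)$, and hence by density for $g\in W^{2,1}(\rn)$. Apply these inequalities to the functions $g=\Delta^iu$ with $u\in\BB$, for which $g^*(b)=0$. We find $f\ge0$ with $\|f\|_X\le1$ and $u^*\le T_mf$. Hence $\eta\le\ell$.

We now show that $\ell\le\sigma$. By the Fatou property it suffices to consider bounded $f\ge0$ with $\|f\|_X\le1$. Let $B$ be the ball of measure $b$ centred at $0$, and set $F(x)=T_mf(\omega_n|x|^n)$ on $B$. A direct computation gives $|D^mF(x)|=f(\omega_n|x|^n)$.

If $m=1$, let $u$ be the extension of $F$ by zero. If $m\ge2$, then $F\in W^{m,p}_{\mathrm{loc}}(B)$ for all $p<\infty$ by interior elliptic regularity. In this case let $u=\zeta F$, where $\zeta\in C_c^\infty(B)$ is fixed, $0\le\zeta\le1$, and $\zeta=1$ where $\omega_n|x|^n\le b/2$. The operators $T_1$ and $T_2$ are bounded on $L^1(0,b)$, and on $(b/2,b)$ they gain one and two derivatives, respectively. So $\|T_mf\|_{W^{m,1}(b/2,b)}\le C$, and the derivatives of $F$ of order less than $m$ are bounded by $C$ on the support of $\nabla\zeta$.

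In both cases
\[
|D^mu(x)|\le f(\omega_n|x|^n)+C_0\quad\text{in $B$},
\]
where $C_0$ is independent of $f$, and $C_0=0$ if $m=1$. By \eqref{E:basic}, estimate \eqref{E:key} applies to $u$ with $k$ independent of $f$. For $a<b/2$ we obtain
\[
\|\chi_{(0,a)}T_mf\|_Y\le(1+\eps)\big(\sigma(1+C_0\varphi_X(\eps))+\eps\big)+C_\eps k\varphi_Y(a).
\]
Take the supremum over $f$, let $a\to0$, and then let $\eps\to0$. Since $X\ne L^\infty$ when $m\ge2$, this gives $\ell\le\sigma$. Theorem~\ref{T:main} completes the proof.
\end{proof}

We turn to the exponential embeddings. Let $1\le m<n$ and $q=n/(n-m)$, and let $D^m$ be the polyharmonic gradient. Moser \cite{Mos} and Adams \cite{Ada} found an explicit constant $\gamma=\gamma(n,m)$, with $\gamma(n,1)=\kappa^{n'}$, that has the following property. For any ball $B$, the supremum of $\int_B\exp(\gamma'|u|^q)$ over the unit ball of $V_0^mL^{n/m}(B)$ is at most $C(n,m)|B|$ if $\gamma'=\gamma$, and it is infinite if $\gamma'>\gamma$.

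\begin{corollary}\label{C:tru}
Let $X=L^{n/m}$, and let $Y$ be the Orlicz space with the Luxemburg norm generated by $\exp(t^q)-1$. Then $\beta(I)=\gamma^{-1/q}$ for every $\Omega$ of finite measure. The embedding is maximally noncompact if and only if
\begin{equation}\label{E:thr}
\sup_{u\in\BB}\int_\Omega\big(\exp(\gamma|u|^q)-1\big)\dd x\le1.
\end{equation}
For each bounded $\Omega$ there is $\lambda_0\in(0,\infty)$ such that the embedding on $\lambda\Omega$ is maximally noncompact precisely when $\lambda\le\lambda_0$.
\end{corollary}

\begin{proof}
The boundedness of $I$ is classical. The quoted theorem gives $\sigma(r)=\gamma^{-1/q}$ as soon as $C(n,m)|B_r|\le1$. Condition \eqref{E:thr} says exactly that $\|I\|\le\gamma^{-1/q}$. For bounded $\Omega$, its left-hand side is positive and finite, and it is multiplied by $\lambda^n$ when $\Omega$ is replaced by $\lambda\Omega$.
\end{proof}

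\section{Sobolev embeddings into \texorpdfstring{$L^\infty$}{L-infinity}}

We finally consider $Y=L^\infty$ with its usual norm. Write $\osc u$ for the difference between the essential supremum and the essential infimum of $u$ on $\rn$, and set
\[
\nu(r)=\sup\{\osc u:u\in V_0^mX(B_r),\ \|D^mu\|_X\le1\}.
\]
The oscillation over all of $\Omega$ was used in \cite{LMOP}, where the case $X=L^{n/m,1}$ is treated.

\begin{theorem}\label{T:infty}
Let $\Omega$ be bounded, let $X$ be admissible, and assume that $I\colon V_0^mX(\Omega)\to L^\infty(\Omega)$ is bounded. Then
\[
\beta(I)=\tfrac12\lim_{r\to0^+}\nu(r).
\]
If $m=1$, then $\beta(I)=2^{-1/n}\sigma$, so $I$ is never maximally noncompact.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P:key} to $u\in\BB$; it does not require $Y\neq L^\infty$. By (ii), there is $j\ge j_0$, independent of $u$ and $J$, such that $p_J$ oscillates by at most $\eps$ on each dyadic cube of side $2^{-j}$. On each such cube, the essential oscillation of $u$ is then at most $(1+\eps)\nu(\eps)+3\eps$. Finitely many of these cubes cover $\Omega$. Take as centres the functions that are constant on each cube, with values in a finite $\eps$-net of $[-\|I\|,\|I\|]$. We obtain
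\[
\beta(I)\le\tfrac12(1+\eps)\nu(\eps)+3\eps.
\]

Conversely, suppose that balls of radius $\varrho$ with centres $g_1,\dots,g_L$ cover $\BB$. Let $B_{2R}\subseteq\Omega$. By Lusin's theorem, all $g_i$ are continuous on a compact set $F\subseteq B_{2R}$ with $|B_{2R}\setminus F|<|B_R|/2$. Choose $r<R$ so that $|g_i(x)-g_i(x')|\le\eps$ whenever $x,x'\in F$ and $|x-x'|\le2r$.

Let $u\in\BB$ vanish outside $B_{r/2}$. Let $F_+,F_-\subseteq B_r$ be sets of positive measure on which $u$ is within $\eps$ of its essential supremum and infimum, respectively. By Fubini's theorem,
\[
\int_{B_R}|(F_\pm+y)\setminus F|\dd y<\tfrac12|F_\pm||B_R|.
\]
Hence, for some $y\in B_R$, both sets $F_\pm+y$ meet $F$ in positive measure. On these two intersections, compare $u(\cdot-y)$ with a centre $g_i$ at distance at most $\varrho$ from it. This gives $\osc u\le2\varrho+3\eps$. Thus $\nu(r/2)\le2\varrho+3\eps$, and the formula follows.

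Now let $m=1$ and $u\in V_0^1X(B_r)$. Put $\tilde u(x)=2^{-1/n}u(2^{1/n}x)$, and let $|x_0|=r$. The function $\tilde u(\cdot-x_0)-\tilde u(\cdot+x_0)$ has oscillation $2^{1-1/n}\|u\|_{L^\infty}$, and its gradient is equimeasurable with $\nabla u$. Hence $\nu(2r)\ge2^{1-1/n}\sigma(r)$.

For the opposite bound, note that $|\nabla u_+|+|\nabla u_-|=|\nabla u|$. The usual potential estimate and the Hardy--Littlewood inequality give, for a.e.\ $x$ and $x'$,
\begin{align*}
u_+(x)+u_-(x')&\le\frac1{n\omega_n}\int_{\rn}\max\{|x-z|^{1-n},|x'-z|^{1-n}\}\,|\nabla u(z)|\dd z\\
&\le2^{1-\frac1n}\,T_1\big((\nabla u)^*\big)(0).
\end{align*}
The function $z\mapsto T_1((\nabla u)^*)(\omega_n|z|^n)$ belongs to $V_0^1X(B_r)$, and its gradient is equimeasurable with $\nabla u$. So the last expression is at most $2^{1-1/n}\sigma(r)\|\nabla u\|_X$. Hence $\nu(r)\le2^{1-1/n}\sigma(r)$, and $\beta(I)=2^{-1/n}\sigma<\|I\|$.
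\end{proof}

\end{document}
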